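\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}

\begin{document}

\title{Scalar-tensor theories, infrared fixed points and the emergence of the Jordan frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matter loops are known to preserve the universal coupling of a light scalar, and to keep small departures from it small. We show that universality can also be generated from couplings that are not universal at all. If matter flows near a fixed point with one relevant coupling, from a cutoff $\Lambda$ down to a scale $M$, all non-metric couplings are suppressed by a power $(M/\Lambda)^\omega$, while the universal coupling survives. We then give a calculable realization that contains the Standard Model. In a warped dimension stabilized by one bulk scalar, test matter on the infrared brane is \emph{exactly} metric, whatever the couplings of the light scalar on the ultraviolet brane. This holds at the nonlinear level and with full backreaction. For several bulk scalars we derive a power-law bound on the residual violation of the equivalence principle. Loops of gravitons and of the scalars themselves are not included.
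\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Free-fall experiments leave little room for a light scalar with generic couplings. Titanium and platinum fall alike to a few parts in $10^{15}$~\cite{micro}, whereas a composition-independent scalar force may be as strong as $10^{-5}$ times gravity~\cite{cassini}. Models that use this room usually postulate a \emph{metric theory},
\be\label{metric}
S=\frac{M_*^2}{2}\int\!\sqrt{-g}\,R+S_\varphi[g,\varphi]+S_m[\tilde g,\psi],
\ee
in which matter fields $\psi$ see the scalar only through the Jordan (J-) metric $\tilde g_{\mu\nu}=\Omega^2(\varphi)g_{\mu\nu}$. Here $g_{\mu\nu}$ is the Einstein (E-) metric.

The postulate is radiatively stable. Matter loops preserve it to all orders~\cite{HN,AP}; see also~\cite{Matsui}. Nitti and Piazza~\cite{NP} extended this to approximately metric theories. They measured the departure from metricity by the differences $c_i=d_i-d_g$ of the dilaton couplings of Damour and Donoghue~\cite{DD}, which are the couplings in their `QCD-frame'. Following these through mass thresholds at one loop, they found that small $c_i$ stay small.

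All these results need universality as an input at the cutoff. So does the least coupling principle~\cite{DP}, while the tree-level string dilaton does not have it~\cite{KW}. A Goldstone boson of conformal symmetry couples universally, but because of that symmetry~\cite{Sundrum}. A recent mirror construction reduces the overall strength of the force, again by symmetry~\cite{HKM}.

In this paper no symmetry acts on $\varphi$, and its couplings at the cutoff need be neither small nor universal. We obtain three results.
\begin{enumerate}
\item Near a fixed point with one relevant coupling, the relation $c_{\rm IR}=O(c_{\rm UV})$ of~\cite{NP} improves to $|c_{\rm IR}|\le C(M/\Lambda)^\omega|c_{\rm UV}|$, to all orders in the matter couplings (Sec.~\ref{sec:2}).
\item In a warped model with one bulk scalar and the Standard Model on the infrared (IR) brane, the action of test matter is a functional of the induced metric alone (Sec.~\ref{sec:3}).
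\item With more bulk scalars, under explicit open conditions on the potentials, the residual non-metricity is bounded by a power of the warp factor (Sec.~\ref{sec:4}).
\end{enumerate}
In these theories the weak equivalence principle (EP) is a consequence of the dynamics.

The idea that a fixed point erases non-universal couplings comes from supersymmetry breaking, where it was applied to soft masses~\cite{NS,LS}. The mathematics of Sec.~\ref{sec:2} is a simple case of the inclination lemma~\cite{Palis}. The closest results on branes are those of Tanaka and Montes~\cite{TM} and of Chacko, Mishra and Stolarski~\cite{CMS}. They concern linear perturbations and the radion, and we compare with them in Sec.~\ref{sec:3}. We are not aware of an earlier derivation of the EP for an arbitrarily coupled scalar along these lines.

As in~\cite{NP}, the metric and $\varphi$ are classical, matter is quantized, and the self-gravity of test bodies is neglected. For a body of E-frame mass $m_A$ we write $\alpha_A=d\ln m_A/d\varphi$. A metric theory has $\alpha_A=\alpha\equiv d\ln\Omega/d\varphi$ for every $A$. With the normalization of~\cite{DD}, the fractional difference in acceleration of two bodies is $\eta\simeq\alpha(\alpha_A-\alpha_B)$.

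\section{Non-metric theories near a fixed point}\label{sec:2}

Consider a matter sector with finitely many dimensionless couplings $(x,y)$. Here $x>0$ is a single coupling and the vector $y$ contains all the others that its symmetries allow. With $t=\ln(\Lambda/\mu)$, we write the renormalization group (RG) equations as
\be\label{flow}
\frac{dx}{dt}=x\,r(x,y),\qquad \frac{dy}{dt}=b(x,y).
\ee
We assume that $r$ and $b$ are smooth, and that $r$ is positive and bounded away from zero on the trajectories considered. No loop expansion is used. The cutoff values $x_0(\varphi)$ and $y_0(\varphi)$ are arbitrary smooth functions.

Let $M(\varphi)$ be the scale at which $x$ reaches a fixed value $x_1$. The theory at lower energies is specified by $M$ and $y(M)$, so dimensional analysis gives $m_A=Mf_A(y(M))$, with $f_A$ independent of $\Lambda$. Therefore
\be\label{charges}
\alpha_A=\alpha+c(M)\cdot\nabla\ln f_A,
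\ee
where
\be
\alpha=\frac{d\ln M}{d\varphi},\qquad c=\frac{\partial y}{\partial\varphi}\Big|_x .
\ee
In the frame with $\Omega\propto M(\varphi)$ only $c$ remains. This is the construction of~\cite{NP}, where the role of $x$ is played by the strong coupling.

To find how $c$ runs, use $\ln x$ as the independent variable, so that $dy/d\ln x=b/r$. Differentiating with respect to $\varphi$ at fixed $x$ and returning to $t$ gives
\be\label{transport}
\frac{dc}{dt}=Jc,\qquad J^i{}_j=\frac{\partial b^i}{\partial y^j}-b^i\frac{\partial\ln r}{\partial y^j},
\ee
with initial value
\be
c(\Lambda)=\frac{dy_0}{d\varphi}-\frac{b}{r}\,\frac{d\ln x_0}{d\varphi}.
\ee
This equation is linear and homogeneous. It implies that $c_{\rm IR}$ is proportional to $c_{\rm UV}$, but the proportionality factor depends on the flow.

Suppose now that $(0,y_*)$ is a fixed point at which all eigenvalues of $\partial b/\partial y$ have real part smaller than $-\omega<0$. Thus $x$ is the only relevant coupling. Let ${\cal K}$ be any compact subset of the basin of attraction of $y_*$ in the surface $x=0$. \emph{Then there are positive constants $x_1$, $x_2$ and $C$ such that, for all $y_0\in{\cal K}$ and $0<x_0<x_2$,}
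\be\label{main1}
|c(M)|\le C\left(\frac{M}{\Lambda}\right)^{\omega}|c(\Lambda)| .
\ee
The constants depend neither on the hierarchy nor on the couplings of $\varphi$.

To prove this, note that $J=\partial b/\partial y$ at the fixed point. By Lyapunov's lemma there is a scalar product in which $v\cdot Jv\le-\omega'|v|^2$ there, for some $\omega'>\omega$. Choose $\delta$, and then $x_1$, so small that
\be\label{contract}
v\cdot Jv\le-\omega|v|^2
\ee
throughout the cylinder $x\le x_1$, $|y-y_*|\le\delta$, and that $(y-y_*)\cdot b<0$ on its side. A trajectory can then leave the cylinder only through $x=x_1$. By compactness and continuity there are $t_0$ and $x_2$ such that all the trajectories in question are inside it at $t=t_0$. Up to that time $|c|$ grows by a bounded factor, since $J$ is bounded. Afterwards Eq.~\eqref{contract} gives $d|c|/dt\le-\omega|c|$. Integrating to $t=\ln(\Lambda/M)$ yields Eq.~\eqref{main1}. Since this holds at every $\varphi$, it also bounds the change of $y(M)$ over finite excursions of the field.

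The scalar does not decouple in the process. Differentiating $\ln(\Lambda/M)=\int d\ln x/r$ we find
\be\label{alpha}
\alpha=\frac{1}{r(x_0,y_0)}\frac{d\ln x_0}{d\varphi}+\int_0^{\ln(\Lambda/M)}\!\!dt\;c\cdot\nabla_y\ln r .
\ee
The integrand decays exponentially and nothing suppresses the first term. Generically, then, $\alpha$ stays of order one while $c/\alpha\to0$.

The simplest example is the theory used in~\cite{NP}, a gauge theory with quarks, here with a common mass $m$. Take $x=m(\mu)/\mu$ and $y=g$, so that $r=1+\gamma(g)$ and $b=-\beta(g)$. Neither depends on $x$, and we may set $x_1=1$. The cutoff couplings are defined by $\partial_\varphi g=-d_g\beta$ and $\partial_\varphi\ln m=d_m+\gamma d_g$. The flow in $\ln x$ is one-dimensional and autonomous, so $c\propto\beta/(1+\gamma)$, and
\be\label{BZ}
c(M)=\beta\,\frac{d_m-d_g}{1+\gamma},\qquad \alpha=d_g+\frac{d_m-d_g}{1+\gamma},
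\ee
with $\beta$ and $\gamma$ evaluated at $g(M)$. If $g_{\rm low}=G(g)$ is the matching condition at $\mu=M$, the coupling below threshold obeys
\be
\alpha-d_g^{\rm low}=\frac{G'\beta}{\beta_{\rm low}}\;\frac{d_m-d_g}{1+\gamma}.
\ee
This is a low-energy theorem of the standard kind~\cite{CKS}, and at one loop it is the threshold formula of~\cite{NP}.

The factor $\beta(g(M))$ is what matters here. In the conformal window~\cite{BZ} it vanishes as $(M/\Lambda)^{\beta'(g_*)}$. All hadrons then acquire the same charge $\alpha$, for any $d_m$ and $d_g$. The example is under perturbative control, but the approach is slow: for three colors and sixteen flavors the two-loop exponent is $1/453$. A useful exponent needs strong coupling, which we now describe by a warped dimension~\cite{RS,APR,RZ}.

\section{Warped theories and the J-frame}\label{sec:3}

Take a five-dimensional interval, of signature $(-++++)$, containing gravity and scalars $\chi$ that stabilize its length~\cite{GW}:
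\begin{align}
S={}&\frac1{\kappa^2}\int\!\sqrt{-G}\left[\frac{R_5}{2}-\frac{|\partial\chi|^2}{2}-V(\chi)\right]\nonumber\\
&+\frac1{\kappa^2}\oint\!\sqrt{-h}\,K+S_{\rm UV}[h,\chi,\varphi]\nonumber\\
&-\frac1{\kappa^2}\int_{\rm IR}\!\sqrt{-\tilde g}\,\lambda(\chi)+S_m[\tilde g,\chi,\psi].\label{5d}
\end{align}
The induced metric is $h$ on a general boundary and $\tilde g$ on the IR brane. The light field $\varphi$ lives on the ultraviolet (UV) brane, and $S_{\rm UV}$ is arbitrary. The Standard Model lives on the IR brane, and all its parameters are arbitrary functions of $\chi$. Its vacuum energy is included in $\lambda$. Since $\varphi$ sources $\chi$, one might expect it to change these parameters at order one.

Let $T^{\mu\nu}=(2/\sqrt{-\tilde g})\,\delta S_m/\delta\tilde g_{\mu\nu}$ and ${\cal O}=(1/\sqrt{-\tilde g})\,\delta S_m/\delta\chi$. With an outward normal $n$, and $\nabla$ the gradient in field space, the IR junction conditions are
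\begin{align}
K_{\mu\nu}-K\tilde g_{\mu\nu}&=-\lambda\tilde g_{\mu\nu}+\kappa^2T_{\mu\nu}\equiv\Sigma_{\mu\nu},\\
\partial_n\chi&=-\nabla\lambda+\kappa^2{\cal O}.
\end{align}
The first gives $K^2-K_{\mu\nu}K^{\mu\nu}=\Sigma^2/3-\Sigma_{\mu\nu}\Sigma^{\mu\nu}$. The normal-normal Einstein equation is
\be
\tilde R=K^2-K_{\mu\nu}K^{\mu\nu}-|\partial_n\chi|^2+(\partial\chi)^2+2V,
\ee
where $(\partial\chi)^2=\tilde g^{\mu\nu}\partial_\mu\chi\cdot\partial_\nu\chi$. Substituting, we obtain
\be\label{gauss}
U(\chi)+(\partial\chi)^2={\cal R},
\ee
with
\begin{align}
U={}&2V+\tfrac43\lambda^2-|\nabla\lambda|^2,\\
{\cal R}={}&\tilde R+\kappa^2\left(\tfrac23\lambda T-2\nabla\lambda\cdot{\cal O}\right)\nonumber\\
&+\kappa^4\left(T_{\mu\nu}T^{\mu\nu}-\tfrac13T^2+|{\cal O}|^2\right).
\end{align}
This is the trace of the known projected Einstein equations~\cite{MW,BV}. It is exact, and it contains no reference to $\varphi$, to the UV brane or to the bulk Weyl tensor. We will read it as an equation for $\chi$.

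In the rest of this section there is one bulk scalar. A flat vacuum requires $U(\chi_*)=0$ on the brane, and we assume the generic condition $U'(\chi_*)\ne0$. All flat vacua on this branch have the same $\chi_*$, and hence the same Standard Model, whatever the value of $\varphi$. We now extend this to arbitrary space- and time-dependent solutions.

Choose $X_0$ so that $|U'|\ge u>0$ for $|\chi-\chi_*|\le X_0$, and consider $C^2$ solutions that stay in this range. Use brane coordinates $\xi^\mu$ with Euclidean norm $|\xi|$, in which $|\tilde g^{\mu\nu}v_\mu v_\nu|\le N|v|^2$. In a local inertial frame $N\simeq1$. \emph{Then at every point $\xi_0$}
\be\label{main2}
|\chi(\xi_0)-\chi_*|\le\frac1u\sup_{|\xi-\xi_0|\le\ell}|{\cal R}|,\qquad \ell^2=\frac{4NX_0}{u}.
\ee
For potentials of natural size, $u$ is of the order of the squared Kaluza-Klein scale, so $\ell$ is microscopic.

For the proof, set $\xi_0=0$ and $X=\chi-\chi_*$, and let $\rho$ be the supremum in~\eqref{main2}. Since $|U|\ge u|X|$, Eq.~\eqref{gauss} gives
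\be\label{ineq}
u|X|\le\rho+N|\partial X|^2
\ee
on the ball. This is even in $X$, so we may assume $X(0)>0$. The function $X-X_0|\xi|^2/\ell^2$ is positive at the center and non-positive on the boundary. It therefore has a maximum at an interior point $\xi_1$, where
\be
|\partial X|=\frac{2X_0|\xi_1|}{\ell^2},\qquad X(\xi_1)\ge X(0)+\frac{X_0|\xi_1|^2}{\ell^2}.
\ee
Inserting these in~\eqref{ineq},
\be
uX(0)+\frac{uX_0|\xi_1|^2}{\ell^2}\le\rho+\frac{4NX_0^2|\xi_1|^2}{\ell^4}.
\ee
The terms in $|\xi_1|^2$ cancel by our choice of $\ell$, which proves~\eqref{main2}. Only first derivatives enter, so the Lorentzian signature causes no difficulty.

Outside the sources ${\cal R}=\tilde R$, and more is true: $\chi$ is determined by the metric. Let $\chi_a$ and $\chi_b$ come from two solutions that induce the same $\tilde g$ on an empty ball of radius $\ell_1$ about $\xi_0$. They may have different $\varphi$, and even different $S_{\rm UV}$. Subtracting the two copies of~\eqref{gauss}, the difference $Y=\chi_a-\chi_b$ obeys
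\be
v^\mu\partial_\mu Y=-\bar u\,Y,\qquad v^\mu=\tilde g^{\mu\nu}\partial_\nu(\chi_a+\chi_b).
\ee
Here $\bar u$ is the average of $U'$ between $\chi_a$ and $\chi_b$, so it has a fixed sign and $|\bar u|\ge u$. Along one of the two directions of the integral curve of $v$ through $\xi_0$, $|Y|$ grows at least at the exponential rate $u$. The curve stays in the ball for a parameter interval $\ell_1/v_{\rm max}$, where $v_{\rm max}=\sup|v|$. Since $|Y|\le2X_0$,
\be\label{unique}
|Y(\xi_0)|\le2X_0\,e^{-u\ell_1/v_{\rm max}}.
\ee
On an empty brane covered by $\mathbb R^4$, with $v$ bounded, we can send $\ell_1\to\infty$ and obtain $Y=0$. In a finite empty region the same holds up to the exponentially small amount~\eqref{unique}.

\emph{Thus $\chi=\chi[\tilde g]$, and the action of test matter is $S_m[\tilde g,\chi[\tilde g],\psi]$, a functional of the induced metric alone.} The induced metric is a J-metric. Expanding in the curvature,
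\be
\chi=\chi_*+\frac{\tilde R}{U'}-\frac{\frac12U''\tilde R^2+(\partial\tilde R)^2}{U'^3}+\dots,
\ee
with derivatives of $U$ taken at $\chi_*$. What remains of the $\chi$ dependence is a set of curvature couplings, of the kind present in any metric effective theory. The path integral over $\psi$ is a functional of $\tilde g$ as well, so the conclusion holds to all orders in the Standard Model couplings.

Matter loops also induce derivative terms on the brane, such as an Einstein term or a kinetic term for $\chi$. These belong to $T_{\mu\nu}$ and ${\cal O}$. They depend only on $\tilde g$ and $\chi$, and they vanish on constant flat backgrounds. Equation~\eqref{gauss} can then still be solved for $\chi[\tilde g]$, order by order in derivatives.

It is useful to see what this means for a linear scalar mode of mass $m$, measured with $\tilde g$. Up to a change of coordinates the mode induces $\delta\tilde g_{\mu\nu}=2\sigma\eta_{\mu\nu}$, so $\delta\tilde R=-6m^2\sigma$. Equation~\eqref{gauss} gives $\delta\chi=-6m^2\sigma/U'$. In terms of the brane mass $\tilde m_A(\chi)$,
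\be\label{massive}
\alpha_A=\alpha\left[1-\frac{6m^2}{U'(\chi_*)}\frac{\partial\ln\tilde m_A}{\partial\chi}\right].
\ee
The linear relation used here is contained in the boundary condition (2.18) of~\cite{TM}. For the radion, Eq.~\eqref{massive} gives the scaling with $m^2$ found without backreaction in~\cite{CMS}. It applies equally to the mode associated with $\varphi$, and the correction vanishes when that mode is massless.

It remains to check that $\alpha$ need not vanish too. Write flat solutions as $ds^2=dz^2+e^{2A(z)}\eta_{\mu\nu}d\xi^\mu d\xi^\nu$, with the IR brane at $z=0$, $A(0)=0$, and the UV brane at $z=L$. Let $H=A'$, and let $\hat\lambda(\chi,\varphi)/\kappa^2$ be the UV brane potential. For any number of scalars the equations are
\be\label{bulk}
\begin{gathered}
\chi''+4H\chi'=\nabla V,\qquad H'=-\tfrac13|\chi'|^2,\\
6H^2=\tfrac12|\chi'|^2-V,
\end{gathered}
\ee
with boundary conditions
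\be\label{bc}
\begin{aligned}
\lambda&=-3H,&\nabla\lambda&=\chi'&&(z=0),\\
\hat\lambda&=3H,&\nabla\hat\lambda&=-\chi'&&(z=L).
\end{aligned}
\ee
Following~\cite{DFGK}, take $V=\frac12|\nabla W|^2-\frac23W^2$, so that $H=W/3$ and $\chi'=-\nabla W$ solve~\eqref{bulk}. Choose
\be\label{model}
\begin{gathered}
W=3k+\tfrac12\epsilon k\chi^2,\qquad \lambda=-W+\tfrac12\nu(\chi-\chi_*)^2,\\
\hat\lambda=W+\tfrac12\hat\nu\,(\chi-v(\varphi))^2,
\end{gathered}
\ee
with positive constants and any function $0<v(\varphi)<\chi_*$. For each $\varphi$ there is an exact solution,
\be
\begin{gathered}
\chi=\chi_*e^{-\epsilon kz},\qquad A=kz+\frac{\chi_*^2-\chi^2}{12},\\
L=\frac1{\epsilon k}\ln\frac{\chi_*}{v(\varphi)},
\end{gathered}
\ee
and $U'(\chi_*)=2\nu\epsilon k\chi_*\ne0$. The coefficient of $\tilde R/2$ in the four-dimensional action is $M_*^2\Omega^{-2}=\kappa^{-2}\int_0^Le^{2A}dz$. For $v\ll1$ and $kL\gg1$ this gives
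\be
\alpha\simeq\frac1\epsilon\frac{d\ln v}{d\varphi},
\ee
in agreement with Eq.~\eqref{alpha} for $x=\chi$ and $r=\epsilon$.

This example also shows that distance between the branes is not what protects the EP. At any fixed distance from the UV brane, $\chi$ changes by the same relative amount as $v(\varphi)$. The IR brane moves so as to cancel that change exactly, and its motion is the universal coupling.

\section{Irrelevant couplings and residual non-metricity}\label{sec:4}

With one bulk scalar, the irrelevant couplings of Sec.~\ref{sec:2} are the multi-trace terms in $\hat\lambda$, and we have found that their effect vanishes. Further bulk scalars describe irrelevant single-trace operators. The condition $U=0$ then only confines $\chi(0)$ to a hypersurface, along which $\varphi$ can move it. We now bound this motion for a massless $\varphi$, again with full backreaction.

Consider a family of solutions of~\eqref{bulk} and~\eqref{bc} labeled by $\varphi$, with $H>0$ and $w=|\chi'|>0$. Define
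\be
\tau=\chi'/w,\qquad\theta=\tau',\qquad P=1-\tau\tau^T,
\ee
and let $\delta=\partial/\partial\varphi$ at fixed $z$. Decompose
\be\label{split}
\delta\chi=\zeta\chi'+s,\qquad \tau\cdot s=0 .
\ee
The first term is a displacement along the flow. The second is the analogue of $c$. This is the split into adiabatic and entropy modes used in inflation~\cite{GWBM}.

Let $Ds=Ps'$, and denote Hessians by a subscript 2. As shown in App.~\ref{app}, $s$ obeys a closed equation,
\be\label{seq}
D^2s+4HDs={\cal M}s,\qquad{\cal M}=PV_2P-3\theta\theta^T,
\ee
with boundary conditions
\be\label{sbc}
Ds=Bs\ \ (z=0),\qquad Ds+\hat Bs=j\ \ (z=L).
\ee
To give the coefficients, define numbers $a,\hat a$, assumed nonzero, and vectors $p,\hat p$ orthogonal to $\tau$ by
\be\label{ap}
\begin{aligned}
\lambda_2\tau-\chi''/w&=a\tau+p&&(z=0),\\
\hat\lambda_2\tau+\chi''/w&=\hat a\tau+\hat p&&(z=L).
\end{aligned}
\ee
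Then, with $j_0=\partial_\varphi\nabla\hat\lambda$,
\be\label{B}
\begin{gathered}
B=P\lambda_2P-\frac{pp^T}{a},\qquad\hat B=P\hat\lambda_2P-\frac{\hat p\hat p^T}{\hat a},\\
j=-Pj_0+\hat p\,\frac{\tau\cdot j_0}{\hat a}.
\end{gathered}
\ee
The source $j$ is the non-metric coupling at the cutoff, and it is arbitrary.

Suppose that for some $\omega>0$, as matrices on the space orthogonal to $\tau$,
\be\label{hyp}
{\cal M}\ge\omega(\omega+4)H^2,\qquad B\ge\omega H(0),\qquad\hat B\ge0 .
\ee
In anti-de Sitter space the first condition says that the extra operators have dimension at least $4+\omega$. \emph{Then, with $M/\Lambda=e^{-A(L)}$,}
\be\label{main3}
\left|\frac{d\chi(0)}{d\varphi}\right|\le\sqrt{1+\frac{|p|^2}{a^2}}\;\frac{|j|}{\omega H(L)}\left(\frac M\Lambda\right)^{\omega}.
\ee

To see this, let $f=|s|$. We may assume $f(0)>0$, since otherwise $s$ vanishes identically. As long as $f>0$ we have $|f'|\le|Ds|$, and therefore $f''\ge s\cdot D^2s/f$. Equation~\eqref{seq} then gives
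\be
f''+4Hf'\ge\omega(\omega+4)H^2f .
\ee
The function $q=e^{\omega A}$ obeys the opposite inequality, because $H'\le0$. Hence $e^{4A}(f'q-fq')$ is non-decreasing. It starts from a non-negative value, by the condition on $B$. It follows that $f'\ge\omega Hf$ everywhere, so $f$ never vanishes and
\be
f(L)\ge e^{\omega A(L)}f(0).
\ee
At the UV brane, Eq.~\eqref{sbc} and $\hat B\ge0$ give
\be
\omega H(L)f(L)\le f'(L)\le|j| .
\ee
Finally $w\zeta=-p\cdot s/a$ at $z=0$, by Eq.~\eqref{zeta} below. Combining these three relations proves~\eqref{main3}.

The conditions~\eqref{hyp} are sufficient, and we do not claim that they are necessary. To satisfy them, add to the model~\eqref{model} any number of scalars with large enough bulk and brane masses. The inequalities are then strict, so they survive small deformations of all the potentials.

The power law is attained, and it can persist for large sources. Take two fields with
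\be
\begin{gathered}
W=3k+\tfrac12k\left(\epsilon\chi_1^2-\omega\chi_2^2\right),\\
\lambda=-W+\tfrac12\nu(\chi_1-\chi_*)^2,\\
\hat\lambda=W+\tfrac12\hat\nu\,|\chi-v(\varphi)|^2,
\end{gathered}
\ee
where $0<v_1<\chi_*$ and $\omega v_2^2<6$. The first-order equations give, exactly,
\be
\chi_2(0)=v_2(\varphi)\,e^{-\omega kL},\qquad e^{-\epsilon kL}=\frac{v_1(\varphi)}{\chi_*},
\ee
and $A(L)=kL+O(1)$.

\section{Discussion}

We have shown that a J-frame can be an infrared property of a theory that has none at its cutoff. This strengthens the technical naturalness found in~\cite{NP}: in the theories above, the non-metric couplings are small at low energy even when they start out large.

The suppression is enough to matter. Differences of dilaton charges between materials are of order $10^{-3}$~\cite{DD}. A scalar with $\alpha^2\sim10^{-5}$ therefore needs $|c/\alpha|\lesssim10^{-7}$ to agree with~\cite{micro}. For $M\sim10$~TeV and $\Lambda\sim10^{18}$~GeV, Eq.~\eqref{main3} achieves this with $\omega\gtrsim1/2$ and coefficients of order one. If the Higgs mass is tuned below $M$, the sensitivities in~\eqref{charges} grow by up to $M^2/m_h^2$, and $\omega\gtrsim1$ is still sufficient. With a single bulk scalar, $|U'|\sim M^2$ and $m\le10^{-13}$~eV, the factor $6m^2/|U'|$ in~\eqref{massive} is below $10^{-51}$. The actual limit on universality is then set by the gravitational loops that we have neglected, which are present in metric theories too~\cite{AP}.

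The single-field model also supplies the assumption behind the least coupling principle~\cite{DP}. All E-frame masses are proportional to one function $\Omega(\varphi)$, so an extremum of $\Omega$ is an extremum of every mass.

The mechanism has limits. It does not explain why $\varphi$ is light, or why $\alpha$ is small. It fails if there is a second relevant coupling, such as the mass of an elementary Higgs field, because $J$ then has a positive eigenvalue and Eq.~\eqref{transport} amplifies $c$. It also fails for marginal couplings. A bulk gauge field has $1/e^2=L/e_5^2$ plus brane terms, and both $L$ and the UV term depend on $\varphi$. The gauge bosons of the Standard Model must therefore live on the IR brane, which in four-dimensional language means that they are composite.

When these conditions are met, a null result in free-fall tests places almost no restriction on how the scalar couples at the cutoff. The scalar should then be sought in tests of the inverse-square law and of post-Newtonian gravity.

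\appendix
\section{The non-metric mode in the bulk}\label{app}

Here we derive Eqs.~\eqref{seq}--\eqref{B}. Varying~\eqref{bulk} gives
\begin{gather}
\delta\chi''+4H\delta\chi'+4\,\delta H\chi'=V_2\,\delta\chi,\label{lin}\\
\delta H'=-\tfrac23\chi'\cdot\delta\chi',\\
12H\delta H=\chi'\cdot\delta\chi'-\nabla V\cdot\delta\chi .
\end{gather}
The last two equations imply that ${\cal C}=3\delta H+\chi'\cdot\delta\chi$ satisfies
\be
{\cal C}'=\chi''\cdot\delta\chi-\chi'\cdot\delta\chi'=-4H{\cal C}.
\ee
At the IR brane, Eq.~\eqref{bc} gives $3\delta H=-\chi'\cdot\delta\chi$. So ${\cal C}=0$ everywhere, and $\chi'\cdot\delta\chi'=\chi''\cdot\delta\chi$.

Insert~\eqref{split} in this relation, using $\chi''=w'\tau+w\theta$ and $s'=Ds-(\theta\cdot s)\tau$. The result is
\be\label{dchi}
w\zeta'=2\,\theta\cdot s,\qquad\delta\chi'=\zeta\chi''+Ds+(\theta\cdot s)\tau .
\ee
Now apply $P$ to~\eqref{lin}. The terms proportional to $\zeta$ drop out, because $\chi'''+4H\chi''-V_2\chi'=-4H'\chi'$ is parallel to $\tau$. The rest of $\zeta\chi'$ contributes $2\zeta'w\theta=4\theta(\theta\cdot s)$. Since $Ps''=D^2s-\theta(\theta\cdot s)$, we obtain Eq.~\eqref{seq}.

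At $z=0$ the scalar boundary condition is $\delta\chi'=\lambda_2\delta\chi$. By~\eqref{ap} and~\eqref{dchi}, its components along and orthogonal to $\tau$ are
\be\label{zeta}
aw\zeta=-p\cdot s,\qquad Ds=P\lambda_2s+w\zeta p .
\ee
Eliminating $\zeta$ gives $Ds=Bs$.

The UV brane moves by $\delta L$, so the total variation of $\chi$ there is $Z\tau+s$, with $Z=w(\zeta+\delta L)$. Varying $\chi'=-\nabla\hat\lambda$ gives
\be\label{Z}
\begin{gathered}
\hat aZ+\hat p\cdot s=-\tau\cdot j_0,\\
Ds+P\hat\lambda_2s+Z\hat p=-Pj_0 .
\end{gathered}
\ee
Eliminating $Z$ gives the second condition in~\eqref{sbc}.

Lastly, the existence of the family of flat solutions does not restrict $j_0$. So far we have not used the condition $\hat\lambda=3H$. Under~\eqref{hyp}, setting $j_0=0$ forces $s=0$ by the argument of Sec.~\ref{sec:4}, and then $\zeta=\delta L=0$ by~\eqref{dchi}--\eqref{Z}. The linearized problem is thus nondegenerate. By the implicit function theorem, a solution at one value of $\varphi$ extends to nearby values for any $\varphi$ dependence of $\nabla\hat\lambda$.

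The condition $\hat\lambda=3H$ then fixes only an additive function of $\varphi$ in $\hat\lambda$, which is the tuning that makes $\varphi$ massless. Differentiating this condition along the family and using ${\cal C}=0$ gives $\partial_\varphi\hat\lambda=0$. Hence the equation of motion of $\varphi$ is satisfied as well.

\end{document}
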